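\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb, amsthm}
\usepackage[colorlinks, allcolors=blue!50!black]{hyperref}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\Ex{\mathbb E}
\def\ee{\varepsilon}
\def\DDD{\mathcal D}
\def\EEE{\mathcal E}
\DeclareMathOperator\Prob{Prob}
\DeclareMathOperator\cost{cost}
\DeclareMathOperator\dist{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Private Sparse Vectors with Laplace Error,\\
Optimal Space, and Constant Access Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust Gray codes were introduced for a data structure problem: publish a
sparse vector with pure differential privacy, in little space, so that any
entry can be read quickly with Laplace-like error. We solve this problem
optimally in all three respects at once. Our error is that of the Laplace
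mechanism and our space is the information-theoretic minimum, both with the
correct leading constant, and an entry is read in constant worst-case time.
This answers the main open question of Aum\"uller, Lebeda, and Pagh. The best
earlier solutions lose constant factors in error and space and need
$O(\log\log d)$ expected time in dimension $d$. Instead of encoding numbers as
bits and flipping the bits, we split Laplace noise into two one-sided halves.
The encoder subtracts one half, and the false positives of a hash table add
the other.
\end{abstract}

\section{Introduction}

A table of counts $x \in [0,m]^d$ can be published privately by adding
independent Laplace noise of scale $1/\ee$ to every entry \cite{DMNS06}. An
entry is then off by more than $t/\ee$ with probability $e^{-t}$. The drawback
is that the zeros must be perturbed too. If $d$ is the number of possible web
addresses and only $k \ll d$ of them were visited, the noisy table is far
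larger than the data.

Aum\"uller, Lebeda, and Pagh \cite{ALP22} showed that $O(k)$ machine words
suffice for error $O(1/\ee)$ with exponential tails. They write the small
entries in unary, scatter the bits over a tape, and flip each bit at random.
Reading an entry takes $O(\log d)$ time, and their main open problem asks
whether similar space and error are possible with constant access time.
Lolck and Pagh \cite{LP24} reached $O(\log\log d)$ expected time by replacing
unary with a \emph{robust Gray code}. The rate of such codes was improved by
Fathollahi and Wootters \cite{FaW24}, and then raised to capacity by Guruswami
and Wang \cite{GW24} and by Con, Fathollahi, Gabrys, Wootters, and Yaakobi
\cite{CFG24}.

So the code on the tape now has the best possible rate. This paper returns to
the question that the tape was built for. What error, space, and access time
can be achieved by any method at all?

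\subsection{Private sparse vectors}

A \emph{scheme} consists of a randomized encoder $\EEE$, which maps vectors in
$[0,m]^d$ to binary strings, and a deterministic decoder $\DDD$, which maps a
string and a \emph{key} $i \in [d]$ to a number. It is \emph{$\ee$-private} on
a set of vectors if
\begin{equation} \label{eq:private}
  \Prob\{\EEE(x) \in \mathcal S\}
  \leq e^{\ee\|x-x'\|_1} \Prob\{\EEE(x') \in \mathcal S\}
\end{equation}
for all $x, x'$ in that set and all sets $\mathcal S$ of strings. This is the
guarantee of the Laplace mechanism, and it implies pure $\ee$-differential
privacy for neighbors at $\ell_1$-distance at most $1$. The scheme is
\emph{$\eta$-accurate} at $x$ if
\begin{equation} \label{eq:tail}
  \Prob\bigl\{ |\DDD(\EEE(x), i) - x_i| > t/\ee \bigr\}
  \leq (1+\eta)\, e^{-(1-\eta)t}
  \qquad\text{for all $i \in [d]$ and $t \geq 0$.}
\end{equation}
There is no error floor in \eqref{eq:tail}. It gives expected error
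$(1+O(\eta))/\ee$ per entry, and maximum error $(1+O(\eta))\ln(2d/\gamma)/\ee$
with probability $1-\gamma$.

A vector is \emph{$k$-sparse} if it has at most $k$ nonzero entries. We write
$\log$ for $\log_2$. The number of bits needed for an entry of value $v$ will
turn out to be
\[
  \cost(v) \coloneqq \min\{\ee v \log e,\ \log(d/k)\} + \log(1+\ee v).
\]
The first term pays for the position of the entry and the second for its
value. Small entries get a discount on the position, since \eqref{eq:tail}
allows many zeros to be mistaken for them.

The decoder runs on a word RAM with standard arithmetic on words of
$\Theta(w)$ bits, where $w \coloneqq \lceil\log(d(2+\ee m)/\eta)\rceil$. It
returns a fixed-point multiple of a public unit. The encoder receives the list
of nonzero entries and may sample and compute with real numbers at unit cost.
Constants that depend only on the parameters are precomputed. We assume no
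random oracle: hash functions count toward the length of the output.

\subsection{Previous approaches}

The table lists the known bounds under pure privacy for $\ee = O(1)$. Rows
that mention $n$ concern histograms with $\|x\|_1 \leq n$.
\begin{center}\small
\begin{tabular}{llll}
  Method & Space & Access time & Expected error \\ \hline
  Laplace noise \cite{DMNS06} & $O(d)$ words & $O(1)$ & $1/\ee$ \\
  Thresholding \cite{CPST12} & $O(k)$ words & $O(1)$ & $O(\log(d)/\ee)$ \\
  Limited independence \cite{BV19} & $\tilde O(n/\ee)$ words
    & $\tilde O(n/\ee)$ & $O(1/\ee)$ \\
  Unary code \cite{ALP22} & $O(k+\log d)$ words & $O(\log d)$ & $O(1/\ee)$ \\
  Robust Gray code \cite{LP24} & $O(n \log d)$ bits
    & $O(\log\log d)$ expected & $O(1/\ee)$ \\ \hline
  Theorem~\ref{thm:main} & $(1+o(1)) \cdot{}$optimum & $O(1)$
    & $(1+o(1))/\ee$ \\
  Theorem~\ref{thm:adapt} & $O(\ee n + \log d)$ bits & $O(1)$ expected
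    & $1.01/\ee$
\end{tabular}
\end{center}
Thresholding publishes an explicit sparse vector. This can be done very
efficiently \cite{KLW25}, but no such output has error $O(1/\ee)$ at every
entry \cite{BV19}. Aum\"uller, Lebeda, and Pagh mention a constant-time method
based on the count-min sketch, which loses a logarithmic factor in space and
lacks strong tail bounds. For sets, that is, $0/1$ vectors, Patel, Persiano,
Seo, and Yeo \cite{PPSY24} obtain the optimal error probability by dropping
elements at random and solving a linear system for the rest. Their purely
private decoder takes $O(k)$ time.

\subsection{New approach}

A Laplace variable is the difference of two exponential variables. Take
$\ee = 1$. Our encoder first subtracts an exponential variable from each
entry, stopping at zero. This keeps the vector sparse. It remains to add an
exponential variable to all $d$ entries without writing $d$ things down.

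To do so, we hash each key to a \emph{target} on a circle of length $1$. We
record a number $s \geq 0$ by throwing a \emph{dart} uniformly into the arc of
length $e^{-s}$ centered at the target. The reader computes
\[
  -\ln(2 \cdot \text{distance from dart to target})
  = s + \text{an exponential variable}.
\]
Darts carry no labels. A dart aimed at an unrelated target reads roughly as
$0$ plus an exponential variable, which is the right answer for a zero entry.
Raising $s$ by $\delta$ multiplies the density of the dart by at most
$e^\delta$. That is one direction of \eqref{eq:private}, and the subtracted
noise supplies the other.

Two difficulties remain. First, the existence of a dart must not betray a
small entry. We therefore hash the keys to cells and give each cell a noisy
counter. The counter answers queries about small entries, and it also dictates
the number of darts in the cell, with dummy darts filling the spare places.
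Second, dummies must far outnumber real darts, or else the real darts would
inflate the errors of other keys. To keep the dummies cheap, we spend an
$\eta$ fraction of the privacy budget on revealing roughly how many digits
each dart needs.

Several ingredients have precedents. One-sided privacy appears in
\cite{KDH20}, hiding among random messages in \cite{BBGN19}, and fingerprint
tables in \cite{CFGMW78}. The subtraction step is a numerical analogue of the
random dropping in \cite{PPSY24}, and \cite{BV19} already lets a hash function
generate the noise of the zero entries.

In the theorems below, $1 \leq k \leq d$ are integers, $\ee, m > 0$, and
$0 < \eta < 1/4$. All hidden constants are absolute.

\begin{theorem}[Main theorem] \label{thm:main}
There is a scheme for the $k$-sparse vectors in $[0,m]^d$ that is
$\ee$-private and $\eta$-accurate at each of them, such that
\begin{itemize}
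\item[(a)] the output always has at most
  $(1+\eta)\, k \cost(m) + O(k/\eta^5 + w)$ bits, and
\item[(b)] the decoder takes $O(1)$ time in the worst case.
\end{itemize}
The expected encoding time is linear in the bound in (a).
\end{theorem}

Any fixed $\eta$ answers the question of \cite{ALP22}. If $\cost(m)\to\infty$,
the choice $\eta = \cost(m)^{-1/6}$ gives expected error $(1+o(1))/\ee$ with
$(1+o(1))\,k\cost(m)$ bits plus $O(1)$ words, still in constant time. If we
settle for bounds in expectation, each entry pays only its own cost.

\begin{theorem} \label{thm:adapt}
There is a scheme that is $\ee$-private on all of $[0,m]^d$ and has the
following properties at every $x$ with $\sum_i \min\{\ee x_i, 1\} \leq k$. It
is $\eta$-accurate, each query takes $O(1)$ expected time, and the expected
length of the output is at most
$(1+\eta) \sum_i \cost(x_i) + O(k/\eta^5 + w)$ bits.
\end{theorem}

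For a histogram of $n$ users, take $m = n$ and
$k = \min\{d, \lceil \ee n\rceil\}$, and note that
$\cost(v) \leq 2\ee v\log e$. This gives the last row of the table.

The leading constants in Theorem~\ref{thm:main} cannot be improved. Part (a)
below is a form of the known optimality of Laplace noise \cite{KHP15}; we
include it for completeness.

\begin{theorem} \label{thm:lower}
Consider any scheme for the $k$-sparse vectors in $[0,m]^d$.
\begin{itemize}
\item[(a)] Suppose it is $\ee$-private. If $x_1$ is uniform in $[0,m]$ and the
  other entries are zero, then the error at key $1$ is at least $t/\ee$ with
  probability at least $(1 - 2t/(\ee m))\,e^{-t}$, for every $t > 0$.
\item[(b)] Suppose it is $\eta$-accurate at every input. Then for some input
  distribution its output has at least $(1-3\eta)\,k\cost(m) - O(k/\eta)$ bits
  of entropy.
\end{itemize}
\end{theorem}

Finally, one could ask for the optimal noise law with no slack at all. For
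integer data this is the two-sided geometric law, whose mass at $z \in \ZZ$ is
proportional to $e^{-\ee|z|}$ \cite{GRS12}. Constant time is then impossible
in small space.

\begin{theorem} \label{thm:exact}
Let $\ee \leq 1$. Suppose that a scheme is $\ee$-private on the $k$-sparse
$0/1$ vectors and that the error at each key has exactly the two-sided
geometric law. If the output occupies $s$ words of $b \geq \log s$ bits each
and a query reads at most $\tau$ words, then
\[
  \tau \geq \min\Bigl\{ \frac{k}{10b},\ \frac{\log(d/k)}{\log(20sb/k)} \Bigr\}.
\]
\end{theorem}

For example, $\tau = \Omega(\log d/\log\log d)$ when $d = k^2$, $s = O(k)$,
and $b = O(\log d)$.

\paragraph{Organization:}
Section~\ref{sec:upper} gives the construction and proves
Theorems~\ref{thm:main} and~\ref{thm:adapt}. Section~\ref{sec:lower} proves
the lower bounds.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:adapt}}
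\label{sec:upper}

We work with $\ee = 1$ and inputs in $[0,M]^d$, and we let $\eta$ be a
sufficiently small power of two. We will obtain $(1+O(\eta))$-privacy, the
tail bound $(1+O(\eta))e^{-t}$, and the stated lengths with leading factor
$1+O(\eta)$. The theorems follow by applying this to $\ee' x$, where
$\ee' = \ee/(1+O(\eta))$ and $M = \ee' m$, and then dividing $\eta$ by a
constant. Except in the privacy proof, we assume
$\sum_i \min\{x_i,1\} \leq k$; this holds for $k$-sparse $x$. Exponential
variables have mean $1$, and $a_+$ means $\max\{a,0\}$.

\subsection{The building blocks}

Put $L \coloneqq 3\ln(1/\eta)$, so that $e^{-L} = \eta^3$. Let $K$ be the
power of two in $[k/\eta^4, 2k/\eta^4)$. Let $r \geq 0$ be the least integer
such that $R \coloneqq 2^r$ satisfies $KR \geq d$; then $r \leq \log(d/k)$. We
split the binary digits of a key to write it as
$i = (i_1,i_2) \in \ZZ_K \times \ZZ_R$. For $u$ on the circle $\RR/\ZZ$, let
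$\|u\|$ be its distance to $0$. Let $\Lambda$ be the set of multiples of $1/R$
on the circle.

Let $q \coloneqq \lceil\sqrt k\rceil$, and fix a prime
$P \geq \max\{R, Kq\}$ of $O(w)$ bits. Choose a random polynomial of degree at
most $3$ modulo $P$, reduce its value at $a \in \ZZ_R$ modulo $Kq$, and read
the result as a pair $(f(a), g(a)) \in \ZZ_K \times \ZZ_q$. These pairs are
$4$-wise independent, and each takes any given value with probability at most
$2/(Kq)$. Independently choose a uniform table $T\colon \ZZ_q \to \ZZ_K$ and a
uniform odd number $\sigma \in [1,R]$. The \emph{cell} and the \emph{target}
of key $i$ are
\[
  c(i) \coloneqq i_1 + f(i_2) + T(g(i_2)) \in \ZZ_K,
  \qquad
  p(i) \coloneqq \sigma i_2/R \in \Lambda.
\]
These functions are adapted from \cite{DM90} and \cite{DHKP97}. They occupy
$O(k/\eta + w)$ bits and are evaluated in constant time.

\begin{lemma} \label{lem:hash}
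For distinct keys $i, j$ and any $\rho > 0$,
\[
  \Prob\{c(i) = c(j)\} \leq 3/K,
  \qquad
  \Prob\{c(i) = c(j),\ \|p(i)-p(j)\| \leq \rho\} \leq 12\rho/K.
\]
For any set of at most $k$ keys, with probability at least $1-2\eta$ no cell
receives more than $7+\ln(K/\eta)$ of them.
\end{lemma}

\begin{proof}
If $i_2 = j_2$ the cells differ, so assume $i_2 \neq j_2$. A collision with
$g(i_2) \neq g(j_2)$ has probability at most $1/K$, and one with
$g(i_2) = g(j_2)$ has probability at most $2/(Kq)$. Next let $2^a$ be the
largest power of two dividing $i_2-j_2$, and put $\delta = 2^a/R$. The
difference $p(i)-p(j)$ is independent of the cells and uniform over the
$1/(2\delta)$ odd multiples of $\delta$. None of these is within $\rho$ of $0$
if $\rho < \delta$, and otherwise at most
$\rho/\delta + 1 \leq 2\rho/\delta$ are. So
$\Prob\{\|p(i)-p(j)\| \leq \rho\} \leq 4\rho$.

For the last claim, group the keys by $g(i_2)$. Four keys with the same value
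of $i_1 + f(i_2)$ must have distinct $i_2$. So the probability that some group
contains four such keys is at most $k^4 (2/(Kq))^3 \leq \eta$. Fix $f$ and $g$
for which this does not happen. The load of a cell is then a sum of
independent variables in $[0,3]$, one for each entry of $T$, with total mean
at most $k/K \leq 1$. Since $e^a \leq 1+7a$ on $[0,3]$, we get
$\Ex\, e^{\text{load}} \leq e^7$. Markov's inequality and a union bound over
the cells finish the proof.
\end{proof}

We also use two standard data structures.
\begin{itemize}
\item \emph{Select} \cite{Cla96}. A string of $N \leq 2^{O(w)}$ bits can be
  stored in $O(N)$ bits, in $O(N)$ time, so that the position of the $j$th one
  is found in constant time.
\item \emph{Fusion trees} \cite{FrW93, PT14}. A set of $N \leq w^{O(1)}$
  integers of $O(w)$ bits can be stored in $O(N)$ words, in $O(N)$ time, so
  that the rank of any integer in the set is found in constant time. Constant
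  time also suffices to find the leading bit of a word, or the rank of an
  integer in a sorted list of equal-width fields packed into $O(1)$ words.
\end{itemize}

\subsection{Encoding \texorpdfstring{$\EEE$}{E}}

A \emph{dart of sharpness $s \geq 0$ aimed at $p$} is a pair $(u,\ell)$ of
independent variables. The position $u$ is uniform in the arc of length
$e^{-s}$ centered at $p$. The precision $\ell$ is $s$ plus $1/\eta$ times an
exponential variable. Thus the dart has density
\begin{equation} \label{eq:dart}
  \eta\, e^{(1+\eta)s - \eta\ell}
  \quad\text{on the set}\quad
  \{2\|u-p\| \leq e^{-s},\ \ell \geq s\}.
\end{equation}
For $s = 0$ this law does not depend on $p$. A \emph{dummy} is a dart with
that law.

The encoder draws the hash functions and does the following, with fresh
randomness for each draw.
\begin{enumerate}
\item For each key put $z_i \coloneqq (x_i - \xi_i)_+$, where $\xi_i$ is
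  exponential. Zero entries need no work.
\item For each cell $c$ draw an exponential variable $\zeta_c$ and put
  \[
    V_c \coloneqq \zeta_c + \sum_{i\,:\,c(i) = c} \min\{z_i, L\},
    \qquad n_c \coloneqq \lfloor V_c/L \rfloor.
  \]
\item Each key with $z_i \geq L$ puts into its cell a \emph{real} dart of
  sharpness $z_i - L$ aimed at $p(i)$. Cell $c$ receives at most $n_c$ real
  darts. Add dummies until it has exactly $n_c$ darts, and shuffle them
  uniformly.
\end{enumerate}
The \emph{ideal output} consists of the hash functions, the counters $V_c$,
and the shuffled lists. The published string is the following function of it.

\paragraph{Rounding the darts.}
For a dart $(u,\ell)$ put
$\mu \coloneqq \max\{e^{-\ell}, e^{-M}, \dist(u,\Lambda)\}$, and let $h$ be
the least integer with $2^{-h} \leq \eta\mu$. We keep only the half-open
dyadic arc $I$ of length $2^{-h}$ that contains $u$. A dart of sharpness $s$
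has $\ell \geq s$, $M \geq s$, and $\dist(u,\Lambda) \leq e^{-s}$. Therefore
\begin{equation} \label{eq:arc}
  |I| \leq \eta e^{-s},
  \qquad
  1 \leq h \leq \min\{\ell, M\} \log e + \log(2/\eta).
\end{equation}
To describe $I$, we first write $h$ in the Elias delta code, using
$\log h + 2\log\log(2h) + O(1)$ bits. If $h \leq r$, then $h$ more bits name
the arc. Otherwise we write the point of $\Lambda$ nearest to $u$, using $r$
bits, and the offset from it to the left end of $I$ in units of $2^{-h}$. The
offset is an integer of absolute value at most $2^h\mu + 1 \leq 2/\eta + 1$.
So a dart takes at most
\begin{equation} \label{eq:bits}
  \min\{h, r\} + (1+\eta)\log h + O(\log(1/\eta))
\end{equation}
bits. By \eqref{eq:arc}, this never exceeds
$(1+\eta)\cost(M) + O(\log(1/\eta)) = O(w)$.

\paragraph{Laying out the cells.}
The record of a cell with $n_c = 0$ is $V_c$ rounded down to a multiple of
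$\eta$. The record of any other cell is its list of arcs. Flags of $O(1)$ bits
per cell and per arc indicate the type of a record and the end of a list. We
pad each record to a whole number of blocks of $1/\eta$ bits and concatenate
the records. A select structure with one bit per block marks where records
start. Altogether, including the hash functions, the length is at most
\begin{equation} \label{eq:length}
  (1+O(\eta)) \cdot (\text{total of \eqref{eq:bits} over all darts})
  + O(k/\eta^5 + w).
\end{equation}

\subsection{Decoding \texorpdfstring{$\DDD$}{D}}

Given a key $i$, the decoder finds the record of $c = c(i)$. For an arc $I$
put $\Delta(I) \coloneqq 2\sup_{v \in I} \|v - p(i)\| \in (0,1]$. Define
\[
  Y \coloneqq
  \begin{cases}
    V_c & \text{if } n_c = 0, \\
    L - \ln \min_I \Delta(I) & \text{otherwise},
  \end{cases}
\]
where $I$ ranges over the arcs of the cell. The decoder returns a number
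$y \in [Y-\eta, Y]$.

This takes constant time per arc. Indeed, if $h \leq r$, or if the stored
point of $\Lambda$ is $p(i)$, then $\Delta(I)$ is an $O(w)$-bit integer times
$2^{-h}$. Otherwise $\Delta(I) \geq 1/R$, so $O(w)$ bits of absolute precision
suffice. The logarithm is obtained from the exponent and a table indexed by
the leading $\log(1/\eta)+O(1)$ bits. The table fits in the last term of
\eqref{eq:length}.

\subsection{Privacy}

The next lemma turns a one-sided guarantee into a two-sided one. Inequalities
between measures are meant on every event, and $e_i$ is the $i$th unit vector.

\begin{lemma} \label{lem:oneside}
Let $\kappa \geq 1$, and let $Q_z$, for $z \in [0,M]^d$, be probability
measures such that $Q_{z+\delta e_i} \leq e^{\kappa\delta} Q_z$ whenever
$\delta \geq 0$. Let $P_x$ be the average of $Q_z$ over the $z$ of Step~1.
Then $P_x \leq e^{\kappa\|x-x'\|_1} P_{x'}$ for all $x, x' \in [0,M]^d$.
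\end{lemma}

\begin{proof}
It suffices to compare $x$ with $x' = x + \delta e_i$ in both directions. If
both inputs use the same $\xi$, then $z'_i - z_i \in [0,\delta]$, and so
$P_{x'} \leq e^{\kappa\delta} P_x$. Conversely, the event $\xi_i \geq \delta$
has probability $e^{-\delta}$, and given this event $\xi_i - \delta$ is again
exponential. The conditional law of $z'$ is then the law of $z$. Hence
$P_{x'} \geq e^{-\delta} P_x$.
\end{proof}

Let $Q_z$ be the law of the ideal output given $z$. We check the hypothesis
with $\kappa = 1+\eta$. Condition on the hash functions. The cells are then
independent, and $z_i$ affects only $c = c(i)$. By splitting the increase at
$L$, it is enough to treat two cases.

Case 1: $z_i + \delta \leq L$. The density of $V_c$ has the form $e^{a-v}$ on
$v \geq a$. Raising $a$ by $\delta$ multiplies it by at most $e^\delta$. The
law of the shuffled list given $V_c$ does not change. This is true even if
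$z_i + \delta = L$, because a dart of sharpness $0$ has the same law as the
dummy it replaces.

Case 2: $z_i \geq L$. Now $V_c$ and the other darts are unaffected. By
\eqref{eq:dart}, the density of the dart of $i$ is multiplied by at most
$e^{(1+\eta)\delta}$. Shuffling preserves this inequality.

So the ideal output, and with it the published string, is $(1+\eta)$-private
on $[0,M]^d$.

\subsection{Tail estimation}

Fix a key $i$ and $t \geq 0$, and put $c = c(i)$. We first isolate the
exponential variable that the table adds to $z_i$. Define the \emph{designated}
dart as follows.
\begin{itemize}
\item If $z_i \geq L$, it is the real dart of $i$.
\item If $z_i < L \leq z_i + \zeta_c$, then $n_c$ exceeds the number of real
  darts in the cell. The designated dart is the first dummy generated there.
\item If $z_i + \zeta_c < L$, there is none.
\end{itemize}
If there is a designated dart, at position $u$, define $G$ by
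$z_i + G = L - \ln(2\|u - p(i)\|)$. Otherwise put $G = \zeta_c$. Note that a
designated dart exists exactly when $z_i + G \geq L$.

Given $\xi$ and the hash functions, $G$ is exponential. For $z_i \geq L$ this
holds because $2\|u-p(i)\|$ is uniform in $[0, e^{L-z_i}]$. For $z_i < L$, the
variable $G$ arises from $\zeta_c$ by replacing its excess over $L - z_i$, if
any, with a fresh exponential variable, and this preserves its law. In
particular, $G$ is independent of $\xi_i$.

\paragraph{Underestimates.}
If there is a designated dart, \eqref{eq:arc} shows that its arc satisfies
$\Delta(I) \leq 2\|u-p(i)\| + 2\eta e^{-(z_i-L)_+}$. Multiplying by
$e^{z_i-L}$ gives $e^{z_i - Y} \leq e^{-G} + 2\eta$. If there is none, then
$Y \geq \min\{V_c, L\} \geq z_i + G$. In both cases
\[
  e^{z_i - y} \leq W \coloneqq e^\eta (e^{-G} + 2\eta).
\]
The variable $W$ is independent of $\xi_i$, has density at most $1$, and is at
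most $e^\eta(1+2\eta)$. Since $x_i - z_i = \min\{\xi_i, x_i\}$, the event
$y < x_i - t$ forces both $\xi_i > t - \ln W$ and $W > e^{-x_i}$. Given $W$,
the former has probability at most $e^{-t}W$. Therefore
\begin{equation} \label{eq:under}
  \Prob\{y < x_i - t\}
  \leq e^{-t} \int_{e^{-x_i}}^{e^\eta(1+2\eta)} v \, dv
  = \Bigl( \frac{1 - e^{-2x_i}}{2} + O(\eta) \Bigr) e^{-t}.
\end{equation}

\paragraph{Overestimates.}
By independence,
\begin{equation} \label{eq:over}
  \Prob\{z_i + G > x_i + t\}
  = e^{-t}\, \Ex\, e^{-\min\{\xi_i, x_i\}}
  = \frac{1 + e^{-2x_i}}{2}\, e^{-t}.
\end{equation}
It remains to bound the event $B \coloneqq \{y > x_i + t \geq z_i + G\}$. The
expected number of keys with $z_j > 0$ is $\sum_j (1 - e^{-x_j}) \leq k$. Let
$N$ count those other than $i$ that lie in cell $c$. By Lemma~\ref{lem:hash},
$\Ex N \leq 3k/K \leq 3\eta^4$.

Case 1: $x_i + t < L$. On $B$ there is no designated dart. If also $N = 0$,
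then $V_c = z_i + G < L$ and so $y \leq z_i + G$, contradicting $B$. Hence
$\Prob(B) \leq 3\eta^4 = 3\eta e^{-L} \leq 3\eta e^{-t}$.

Case 2: $x_i + t \geq L$. Put $\rho \coloneqq e^{L - x_i - t}$, and call the
open arc of length $\rho$ centered at $p(i)$ the \emph{window}. Every dart
satisfies $2\|u - p(i)\| \leq \Delta(I)$. So on $B$ some dart of the cell lies
in the window, and it is not the designated one.

Consider the real dart of a key $j \neq i$, and condition on its sharpness
$s$. It can be responsible only if $c(j) = c$ and
$\|p(i) - p(j)\| \leq \max\{\rho, e^{-s}\}$. Given the hash functions, it
lands in the window with probability at most $\min\{1, \rho e^s\}$. By
Lemma~\ref{lem:hash}, the overall probability is at most
\[
  \frac{12}{K} \max\{\rho, e^{-s}\} \min\{1, \rho e^s\} = \frac{12\rho}{K}.
\]
All real darts together thus contribute at most
$12k\rho/K \leq 12\eta^4\rho$.

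For the dummies, put
$A \coloneqq \lfloor (\min\{z_i, L\} + \zeta_c)/L \rfloor$. Then
$n_c \leq N + A$, and a designated dart exists exactly when $A \geq 1$. So at
most $N + (A-1)_+$ dummies are not designated. Each lands in the window with
probability $\rho$, whatever their number. Moreover
\begin{equation} \label{eq:extra}
  \Ex\,(A-1)_+ = \sum_{a \geq 2} \Ex\, e^{\min\{z_i, L\} - aL}
  \leq 2e^{\min\{x_i, L\} - 2L}.
\end{equation}
Altogether,
$\Prob(B) \leq (15\eta^4 + 2e^{x_i - 2L})\rho \leq (15\eta + 2\eta^3)e^{-t}$.

When we add \eqref{eq:under}, \eqref{eq:over}, and $\Prob(B)$, the terms
$e^{-2x_i}$ cancel. We conclude that
\[
  \Prob\{|y - x_i| > t\} \leq (1 + O(\eta))\, e^{-t}.
\]

\subsection{Expected complexity}

A query takes $O(1 + n_c)$ time, and $\Ex\, n_c \leq \Ex N + \Ex A = O(1)$ by
\eqref{eq:extra}.

For the length, put $Z_c \coloneqq \lfloor \zeta_c/L \rfloor$, so that
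$\Prob\{Z_c \geq a\} = \eta^{3a}$. The total number of darts is at most
$\#\{j : z_j > 0\} + \sum_c Z_c$, whose mean is at most
$k + 2K\eta^3 = O(k/\eta)$. A dummy has $\Ex\,\ell = 1/\eta$. So by
\eqref{eq:arc} and \eqref{eq:bits}, all dummies together take $O(k/\eta^2)$
bits in expectation.

Key $i$ has a real dart with probability at most $\min\{x_i, 1\}$. Given that
it does, $\Ex\, h \leq x_i \log e + O(1/\eta)$. Since \eqref{eq:bits} is
increasing and concave in $h$, this dart takes at most
$(1+\eta)\cost(x_i) + O(1/\eta)$ bits in expectation. By \eqref{eq:length},
the expected length is at most
\[
  (1 + O(\eta)) \sum_i \cost(x_i) + O(k/\eta^5 + w).
\]

Addresses must also fit in $O(1)$ words. Except with probability
$\eta e^{-M}$, all $\zeta_c$ are at most $M + \ln(K/\eta)$, and then the
length is at most $2^{Cw}$ for an absolute constant $C$. Whenever the string
is longer than that, we publish a symbol meaning ``answer $0$ to everything.''
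This is post-processing, and the resulting errors are at most $M$. So it adds
at most $\eta e^{-t}$ to the tail. Theorem~\ref{thm:adapt} is proved.

\subsection{Worst-case complexity}

Now let $x$ be $k$-sparse. For a large absolute constant $C$, call the ideal
output \emph{good} if
\begin{itemize}
\item[(i)] every cell has at most $Cw$ darts,
\item[(ii)] the cells with $n_c \geq 2$ have at most $C\eta k$ darts in total,
  and
\item[(iii)] the string has at most
  $(1 + C\eta)\, k\cost(M) + C(k/\eta^5 + w)$ bits.
\end{itemize}
Each condition fails with probability $O(\eta)$. To see this, let $N_c$ be the
number of nonzero entries hashed to $c$, so that $n_c \leq N_c + Z_c$. For
(i), use Lemma~\ref{lem:hash} and the fact that
$\max_c Z_c \leq \ln(K/\eta) = O(w)$ except with probability $\eta$. For (ii),
apply Markov's inequality to
\begin{align*}
  \Ex \sum_c n_c(n_c - 1)
  &\leq \sum_c \Ex\bigl[ N_c(N_c - 1) + 2N_cZ_c + Z_c(Z_c - 1) \bigr] \\
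  &\leq 3k^2/K + O(k\eta^3) + O(K\eta^6) = O(\eta^2 k).
\end{align*}
For (iii), use \eqref{eq:length}. There are at most $k$ real darts, each of at
most $(1+\eta)\cost(M) + O(\log(1/\eta))$ bits. The dummies take $O(k/\eta^3)$
bits except with probability $\eta$, again by Markov's inequality.

\paragraph{Repeating until the output is good.}
The encoder of Theorem~\ref{thm:main} restarts from scratch until it obtains a
good output. Let $a_x = O(\eta) \leq 1/2$ be the probability that an attempt
fails. Tail probabilities grow by a factor of at most $1/(1-a_x)$.

Privacy survives because $a_x$ itself obeys the privacy bound. For $k$-sparse
$x, x'$ put $\delta = (1+\eta)\|x - x'\|_1$. Then
$a_{x'} \geq e^{-\delta} a_x$, so $a_x - a_{x'} \leq \delta a_x$. The
probabilities of any event under $x$ and $x'$, conditioned on success,
therefore have ratio at most
\[
  e^\delta\, \frac{1 - a_{x'}}{1 - a_x}
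  \leq e^\delta (1 + 2\delta a_x)
  \leq e^{(1 + O(\eta))\|x - x'\|_1}.
\]

\paragraph{Searching a crowded cell.}
It remains to rewrite the records with $n_c \geq 2$ so that the decoder need
not scan them. This is again post-processing. Remove duplicate arcs, and then
remove every arc that contains another. This does not change
$\min_I \Delta(I)$ for any key. The remaining dyadic arcs are disjoint, and we
sort them by left end.

Suppose an arc does not contain $p(i)$. Then it equals $p(i) + [a,a')$ with
$0 < a < a' \leq 1$, and $\Delta = 2\min\{a', 1-a, 1/2\}$. So among such arcs
the minimum is attained by the first or the last one met on going around the
circle from $p(i)$. At most one arc contains $p(i)$. It therefore suffices to
find the rank of $p(i)$ among the left ends and to inspect two arcs on each
side, cyclically.

Let $r'$ be the smaller of $r$ and $\lceil M\log e + \log(2/\eta) \rceil$.
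Either all targets or, by \eqref{eq:arc}, all left ends are multiples of
$2^{-r'}$. In both cases, a left end $v \in [0,1)$ is less than $p(i)$ exactly
when $\lfloor 2^{r'} v \rfloor < \lceil 2^{r'} p(i) \rceil$. So we need a rank
query on a sorted list of $r'$-bit integers.

Store these integers, and separately the arcs, in fields of a common width
$\beta = O(\cost(M) + \log(1/\eta)) = O(w)$. Cut the list of integers into
chunks of $\lceil w/\beta \rceil$ fields. A chunk fills $O(1)$ words and can
be searched in constant time. If there are several chunks, put the first
integer of each, tagged with its index to break ties, into a fusion tree. By
(i), the tree finds the right chunk in constant time. It uses $O(w)$ bits per
chunk, which is $O(\beta)$ bits per dart.

By (ii), the new records add $O(\eta k\beta) = O(\eta k\cost(M) + k)$ bits
before padding. Together with (iii), this gives the claimed length. Finally,
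the encoder makes $O(1)$ attempts in expectation. An attempt takes time linear
in $k$ plus the length of its string, and rewriting the crowded cells takes
$O(\sum_c n_c(n_c-1))$ time, which has mean $O(k)$. Theorem~\ref{thm:main} is
proved.

\section{Proof of Theorems~\ref{thm:lower} and~\ref{thm:exact}}
\label{sec:lower}

Write $S$ for the output of the encoder and $y_i$ for $\DDD(S,i)$. For
Theorem~\ref{thm:lower} we rescale so that $\ee = 1$ and the entries lie in
$[0,M]$ with $M = \ee m$.

\subsection{Error}

Let $P_v$ be the law of $S$ on input $v e_1$. For $u \in [t, M-t]$, privacy
gives
\[
  P_{u-t}\{y_1 \geq u\} + P_{u+t}\{y_1 \leq u\}
  \geq e^{-t}\bigl( P_u\{y_1 \geq u\} + P_u\{y_1 \leq u\} \bigr)
  \geq e^{-t}.
\]
Integrating over $u$ yields
$\int_0^M P_v\{|y_1 - v| \geq t\}\,dv \geq (M - 2t)e^{-t}$. This is
Theorem~\ref{thm:lower}(a).

\subsection{Space}

We may assume $M \geq 1$, since otherwise $\cost(M) = O(1)$. Take $k$ disjoint
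blocks of $n \coloneqq \min\{\lfloor d/k \rfloor, \lceil e^M \rceil\}$ keys.
Independently in each block, choose a uniform key $J$ and give it a uniform
value $V \in \{M, M-1, \dots, M - \lfloor \eta M \rfloor\}$. All other entries
are zero. We measure entropy in nats, so $H(J,V) \geq \ln n + \ln(\eta M)$.

Fix a block, and let $F$ be the set of its keys with $y_i \geq (1-2\eta)M$.
This set is determined by $S$. Accuracy and $n \leq 2e^M$ give
\[
  \Ex|F| \leq 1 + 2n e^{-(1-3\eta)M} \leq 5n^{3\eta},
  \qquad
  \Prob\{J \notin F\} \leq 2e^{-\eta M/2}.
\]
We can specify $J$ by saying whether it is in $F$ and then naming it within
$F$ or within the block. Since $\ln n \leq M + 1$, it follows that
\[
  H(J \mid S) \leq \ln 2 + \Ex \ln(1 + |F|) + 2e^{-\eta M/2} \ln n
  \leq 3\eta \ln n + O(1/\eta).
\]
Accuracy also gives $\Ex|y_J - V| = O(1)$. So $V$ is determined by $J$, $S$,
and an integer of mean absolute value $O(1)$, whence $H(V \mid J, S) = O(1)$.
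The mutual information between $(J,V)$ and $S$ is therefore at least
\[
  (1 - 3\eta)\ln n + \ln M - O(1/\eta).
\]
The blocks are independent, so $H(S)$ is at least $k$ times this. We have
$\ln n \geq \min\{M, \ln(d/k)\} - 1$ and $\ln M \geq \ln(1+M) - 1$. Converting
to bits proves Theorem~\ref{thm:lower}(b).

\subsection{Access time for exact noise}

We show that exactness forces $k$-wise independence. We then adapt Siegel's
lower bound for independent hashing \cite{Sie04}, in the cell-sampling style
of \cite{PTW10}.

Let $P_x$ be the law of $S$ on input $x$. Put $X_i \coloneqq e^\ee$ if
$y_i \geq 1$ and $X_i \coloneqq e^{-\ee}$ otherwise. Suppose that $x_i = 0$
and that $x + e_i$ is $k$-sparse. Under the geometric law, passing from $x$ to
$x + e_i$ multiplies the probability of $\{y_i \geq 1\}$ by exactly $e^\ee$,
and that of its complement by exactly $e^{-\ee}$. These are the extreme ratios
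allowed by \eqref{eq:private}, so they must hold string by string:
$P_{x+e_i}(S) = X_i(S) P_x(S)$.

Iterating and summing over $S$ shows that, under $P_0$, every product of at
most $k$ distinct $X_i$ has mean $1$. As each $X_i$ takes two values, the
$X_i$ are $k$-wise independent under $P_0$. So any $k$ of them take prescribed
values with probability at most $(1 + e^{-\ee})^{-k} \leq 2^{-0.45k}$.

Let $a \coloneqq \lfloor k/(5b) \rfloor$. If $\tau > a/2$, then
$\tau \geq (a+1)/2 > k/(10b)$ and we are done. So assume
$1 \leq \tau \leq a/2$. Say that a set of words \emph{resolves} a query if the
decoder reads nothing outside it. There are at most
$2^{2ab} \leq 2^{0.4k}$ ways to choose between $1$ and $a$ addresses together
with their contents. Such a choice determines which queries are resolved and
what their answers are. If it resolves at least $k$ queries, then it agrees
with $S$ with $P_0$-probability at most $2^{-0.45k}$.

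By the union bound, there is an output in which no set of at most $a$ words
resolves $k$ queries. In particular $s > a$. In that output, a uniformly
random set of $a$ words resolves each query with probability at least
$((a-\tau)/s)^\tau \geq (a/(2s))^\tau$. Hence $d\,(a/(2s))^\tau < k$. Since
$a \geq k/(10b)$, we obtain $\tau > \log(d/k)/\log(20sb/k)$, which proves
Theorem~\ref{thm:exact}.

\end{document}
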